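\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Route}{\textsc{Route}}

\begin{document}
\title{Omega Networks with Extra Stages, Permutation Admissibility, and a Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The permutation admissibility problem asks whether a given permutation can be routed along disjoint paths in an omega (shuffle-exchange) network. Polynomial algorithms are known when the binary network has at most one extra stage. We prove that the problem is NP-complete with two or more extra stages. More generally, for $k\times k$ switches, $e$ extra stages and $c$ passes, it is polynomial if $ck^e\le2$ and NP-complete otherwise. In particular, minimizing the number of passes is NP-hard for every fixed $e\ge0$, which answers a question of Hu, Shen and Liang (IEEE Trans.\ Comput., 1996). The hardness persists as the network gets deeper. On $2^n$ inputs, admissibility is NP-complete from $n+2$ up to $(2-\varepsilon)n$ stages. Under the Exponential Time Hypothesis it has no polynomial algorithm up to $2n-2\log_2n-\omega(1)$ stages. This is within a logarithmic term of the depth $2n-1$ at which every permutation was conjectured to be admissible.
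\end{abstract}

\section{Introduction}

Fix an integer $k\ge2$ and let $\Sigma=\mathbb Z_k$. For a word $w$, we write $w_{\le r}$ for its first $r$ digits and $w_{>r}$ for the remaining ones. A \emph{shuffle-exchange stage} acts on $N=k^n$ wires, labelled by $\Sigma^n$. It rotates the labels by one digit, and a column of $k\times k$ switches then rewrites the last digit. So a packet on wire $w_1\cdots w_n$ can move to any wire $w_2\cdots w_nb$. A sequence of $n$ stages is the \emph{omega network}~\cite{Law75}, and a sequence of $n+e$ stages is the omega network with $e$ \emph{extra stages}.

In the latter there are $k^e$ paths from a source $x$ to a destination $y$, one for each $z\in\Sigma^e$. After $i$ stages, the path is on the wire labelled by digits $i+1,\dots,i+n$ of the word $xzy$. We call this label the $i$th \emph{window} of the path. (Describing routings by windows is standard; see Linial and Tarsi~\cite{LT89}.)

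\begin{definition}
Let $\pi$ be a permutation of $\Sigma^n$, with one packet from $x$ to $\pi(x)$ for every $x$. A \emph{$c$-pass routing} of $\pi$ gives each packet one of $c$ passes and a word $z\in\Sigma^e$, so that for every $i$, distinct packets in the same pass have distinct $i$th windows. The permutation is \emph{admissible} if it has a $1$-pass routing. The problem $\Route(k,e,c)$ is to decide, given the table of $\pi$, whether a $c$-pass routing exists.
\end{definition}

A packet has $ck^e$ choices. When there are at most two, the problem is easy. For one extra stage, Shen~\cite{She95} gave an $O(N\log N)$ algorithm.

\begin{theorem}[cf.\ \cite{Law75,She95}]\label{thm:easy}
If $ck^e\le2$, then $\Route(k,e,c)$ is solvable in polynomial time.
\end{theorem}

\noindent\emph{Remark. If $e=0$, the paths are unique, and we test whether their conflict graph is $c$-colorable. If $k=2$ and $e=c=1$, every window except the first and last contains the digit $z$. Join two packets if for some $i$ their $i$th windows agree outside that digit, and test for bipartiteness.}
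\medskip

Two natural questions remain. The first is the complexity of admissibility with two or more extra stages, which to our knowledge has been open since~\cite{She95}. The second was stated by Hu, Shen and Liang~\cite{HSL96}. They computed the minimum number of passes for linear-complement permutations, and asked whether this can be done in polynomial time for arbitrary permutations, even with no extra stage. We answer both questions by showing that Theorem~\ref{thm:easy} covers all the easy cases, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:main}
Fix $k\ge2$, $e\ge0$ and $c\ge1$ with $ck^e\ge3$. Then $\Route(k,e,c)$ is NP-complete.
\end{theorem}

Thus for binary switches, admissibility is NP-complete for every $e\ge2$, and minimizing the number of passes is NP-hard for every $e\ge0$.

One expects routing to get easier with more stages, and eventually it does. With binary switches, $3n-4$ stages admit every permutation when $n\ge3$~\cite{VR88,LT89}. The shuffle-exchange conjecture (see~\cite{Ben75,LT89}) asserts that $2n-1$ stages are enough. Our second theorem shows that the problem stays hard almost up to that depth.

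\begin{theorem}\label{thm:deep}
Fix $k\ge2$ and $c\ge1$. Let $e=e(n)\le n$ be computable in time $2^{O(n)}$, with $ck^{e(n)}\ge3$ for all large $n$.
\begin{enumerate}
\item If $e(n)\le(1-\varepsilon)n$ for a fixed $\varepsilon>0$ and all large $n$, then $\Route(k,e,c)$ is NP-complete.
\item If $n-e(n)-2\log_2n\to\infty$, then $\Route(k,e,c)$ has no polynomial time algorithm unless the Exponential Time Hypothesis (ETH) fails.
\end{enumerate}
\end{theorem}

The proofs are elementary. We build a permutation that saturates the middle of the network. Its packets travel in groups of exactly $ck^e$, and the members of a group must make pairwise different choices. If two saturated groups trade one packet, the two traded packets are forced to make the \emph{same} choice. This carries information across the network, and a crossbar in the hypercube then encodes graph coloring.

Two issues need care. When $e$ is large, there are far too many choices to control one at a time, so we trade almost all the packets of a group at once. Also, the outer stages impose constraints of their own, which must be met without knowing the coloring in advance. Section~\ref{sec:core} treats the middle of the network, and Section~\ref{sec:main} treats the whole network.

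Our method says nothing about the last $O(\log n)$ stages before $2n-1$. We expect that the problem is hard there too.

\begin{conjecture}\label{conj}
Admissibility is NP-complete for the binary network with $2n-1$ stages.
\end{conjecture}

\noindent\textbf{Other related work.} The closest hardness results we know of are those of Bernhard and Rosenkrantz~\cite{BR94}, on partitioning message patterns into conflict-free rounds in omega networks. We recall these as concerning networks without extra stages, and have not been able to compare their exact statements with our case $e=0$. Chojecki~\cite{Cho26} recently gave counterexamples to the shuffle-exchange conjecture for switches with $k\ge3$. We use neither result.

\section{Coloring a saturated butterfly}\label{sec:core}

We begin with an abstraction of the middle stages. Let $Q$ be a finite set, whose elements serve both as \emph{slots} and as \emph{colors}. Fix a set $R\subseteq Q$ of \emph{real} slots and two distinct slots $s_0,s_1\in R$.

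The words of $\Sigma^h$ are called \emph{lines}. At time $0$, every slot of every line holds one packet. The lines in $\{0,1\}^h\subseteq\Sigma^h$ form a hypercube, and packets move along its edges.

\begin{definition}
A \emph{plan} assigns to each hypercube edge $vw$ at most one of the following operations.
\begin{itemize}
\item A \emph{tie} $(v,s)\sim(w,s')$, where $s,s'\in R$. It swaps the packet in slot $s$ of $v$ with the packet in slot $s'$ of $w$.
\item A \emph{bulk swap}. For every $s\in Q\setminus R$, it swaps the packets in slot $s$ of $v$ and slot $s$ of $w$.
\end{itemize}
At step $j=1,\dots,h$, we perform the operations on all edges of direction $j$. Time $j$ is the moment after step $j$. A map from packets to $Q$ is a \emph{rainbow coloring} if, at each time $0,\dots,h$, every line holds every color exactly once.
\end{definition}

The edges of one direction form a matching, so the steps are well defined. Coordinate $j$ of a packet's line can change only at step $j$. Hence a packet that starts on line $v$ and ends on line $v'$ is on line
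\begin{equation}\label{eq:line}
v'_{\le j}\,v_{>j}
\end{equation}
at time $j$. The next lemma says that saturation makes rainbow colorings rigid.

\begin{lemma}\label{lem:rigid}
In a rainbow coloring, the color in a real slot $s$ of a line $v$ does not change over time. Call it $f_v(s)$. Then $f_v$ is injective on $R$, and
\begin{itemize}
\item $f_v(s)=f_w(s')$ for every tie $(v,s)\sim(w,s')$;
\item $f_v(R)=f_w(R)$ for every bulk swap on an edge $vw$.
\end{itemize}
\end{lemma}

\begin{proof}
A line holds all of $Q$ both before and after a step. So the set of colors that leaves it equals the set that enters it. For a tie, this means that the two swapped packets have the same color, and no slot changes its color.

A bulk swap does not touch the real slots. The non-real slots of $v$ and $w$ must carry the same set of colors, so the real slots, which carry the complement, do too. Injectivity holds because the colors on a line are distinct.
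\end{proof}

For the converse, we regard a permutation of $R$ as a permutation of $Q$ that fixes every non-real slot. A family $(\gamma_v)$ of permutations of $R$, one for each line, is \emph{consistent} if $\gamma_v(s)=\gamma_w(s')$ for every tie $(v,s)\sim(w,s')$.

\begin{lemma}\label{lem:converse}
Let $(\gamma_v)$ be consistent. Give the color $\gamma_v(s)$ to the packet that starts in slot $s$ of line $v$. Then at every time, the packet in slot $s$ of line $v$ has color $\gamma_v(s)$.
\end{lemma}

\begin{proof}
Every swap exchanges two packets of equal color. For ties this is consistency. For bulk swaps it holds because $\gamma_v(s)=s=\gamma_w(s)$ when $s\notin R$.
\end{proof}

The outer stages will allow only some permutations $\gamma_v$, so we record how few are needed.

\begin{definition}
A set $\Gamma$ of permutations of $R$ is \emph{flexible} if for all distinct $\alpha,\beta\in R$, some $\gamma\in\Gamma$ has $\gamma(s_0)=\alpha$ and $\gamma(s_1)=\beta$.
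\end{definition}

\begin{lemma}\label{lem:embed}
Let $G$ be a graph with vertex set $\{0,1\}^\ell$, and let $h\ge2\ell+2$. There is a plan, computable in time polynomial in $k^h$, with the following properties.
\begin{enumerate}
\item If the plan has a rainbow coloring, then $G$ is $|R|$-colorable.
\item If $G$ is $|R|$-colorable and $\Gamma$ is flexible, then there is a consistent family with every $\gamma_v\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The layout is the familiar row-and-column model of a clique minor in the hypercube. For $a,b\in\{0,1\}^\ell$, define the lines
\[
A(a,b)=a\,b\,00,\qquad M(a,b)=a\,b\,01,\qquad B(a,b)=a\,b\,11,
\]
padded with zeros to length $h$. Note that $M(a,b)$ is adjacent to both $A(a,b)$ and $B(a,b)$. Order the vertices of $G$ arbitrarily. The plan consists of the following operations.
\begin{itemize}
\item \emph{Rows.} Tie $(A(a,b),s_0)\sim(A(a,b'),s_0)$ whenever $b,b'$ differ in one coordinate.
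\item \emph{Columns.} Tie $(B(a,b),s_0)\sim(B(a',b),s_0)$ whenever $a,a'$ differ in one coordinate.
\item \emph{Diagonal.} For every $a$, tie $(M(a,a),s_0)$ to both $(A(a,a),s_0)$ and $(B(a,a),s_0)$.
\item \emph{Edges.} For every edge $ab$ of $G$ with $a<b$, tie
\[
(M(a,b),s_0)\sim(A(a,b),s_0)\quad\text{and}\quad(M(a,b),s_1)\sim(B(a,b),s_0).
\]
\item \emph{Palette.} Put a bulk swap on every hypercube edge between two $M$-lines.
\end{itemize}
No hypercube edge receives two operations.

For the first property, take the maps $f_v$ of Lemma~\ref{lem:rigid} and set $\chi(a)=f_{M(a,a)}(s_0)$. The row, column and diagonal ties give
\[
f_{A(a,b)}(s_0)=\chi(a),\qquad f_{B(a,b)}(s_0)=\chi(b)\qquad\text{for all }a,b.
\]
For an edge $ab$ with $a<b$, we get $\chi(a)=f_{M(a,b)}(s_0)\ne f_{M(a,b)}(s_1)=\chi(b)$. So $\chi$ is proper. The $M$-lines form a subcube, which is connected by bulk swaps. Hence all the sets $f_{M(a,b)}(R)$ are equal, and $\chi$ takes at most $|R|$ values.

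For the second property, let $\chi$ be a proper coloring of $G$ with values in $R$. We require
\[
\gamma_{A(a,b)}(s_0)=\chi(a),\qquad\gamma_{B(a,b)}(s_0)=\chi(b),\qquad\gamma_{M(a,a)}(s_0)=\chi(a).
\]
For each edge $ab$ with $a<b$, we also require $\gamma_{M(a,b)}(s_0)=\chi(a)$ and $\gamma_{M(a,b)}(s_1)=\chi(b)$. Flexibility lets us meet all these requirements inside $\Gamma$. The remaining lines have no ties, and get any member of $\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Membership in NP is clear. For hardness, we realize a plan inside the network.

Let $d=\lceil\log_kc\rceil$, and let $C\subseteq\Sigma^d$ consist of the base-$k$ expansions of $0,1,\dots,c-1$. We index the passes by $C$ and set
\[
Q=C\times\Sigma^e.
\]
A color $(p,z)\in Q$ is now exactly a choice of a pass and a path. We will use that $C$ is closed under replacing digits by $0$, since this does not increase the number represented. For $c=1$ we have $d=0$, and all words of length $d$ below are empty. The reader interested only in admissibility may ignore them.

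The following definition captures what the first and last $e$ stages ask of a line.

\begin{definition}\label{def:safe}
A permutation $\gamma$ of $Q$ is \emph{safe} if the following holds. Suppose that $\gamma(u,\xi)=(p,z)$ and $\gamma(u,\bar\xi)=(p,\bar z)$, and that for some $0\le r\le e$ either
\[
\text{(a)}\ \ z_{\le r}=\bar z_{\le r}\text{ and }\xi_{>r}=\bar\xi_{>r},\qquad\text{or}\qquad
\text{(b)}\ \ \xi_{\le r}=\bar\xi_{\le r}\text{ and }z_{>r}=\bar z_{>r}.
\]
Then $\xi=\bar\xi$.
\end{definition}

\begin{lemma}\label{lem:safe}
If $ck^e\ge3$, then there are $R\subseteq Q$, slots $s_0,s_1\in R$, and a flexible set $\Gamma$ of safe permutations. Here $|R|=4$ if $(k,c)=(2,1)$, and $|R|=3$ otherwise.
\end{lemma}

\begin{proof}
We start with an observation on Definition~\ref{def:safe}. For $r=e$ the condition always holds: (a) says that the two colors are equal, and (b) says that $\xi=\bar\xi$. It also holds for any $r$ such that $\gamma$ preserves the first $r$ digits, meaning that $z_{\le r}=\xi_{\le r}$ on every slot. In that case (a) gives $\xi=\bar\xi$, and (b) gives $z=\bar z$, so that again the colors are equal.

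\emph{Case 1, $e=0$.} Then $c\ge3$. Let $R$ be any three slots and $\Gamma$ all permutations of $R$. Only $r=e$ occurs.

\emph{Case 2, $e\ge1$ and $ck\ge3$.} Let $R$ be any three of the $ck$ slots $(u,0^{e-1}b)$, and $\Gamma$ all permutations of $R$. They preserve the first $e-1$ digits, so the observation covers every $r$.

In these two cases $s_0,s_1$ are arbitrary, and $\Gamma$ is clearly flexible.

\emph{Case 3, $k=2$, $c=1$ and $e\ge2$.} Let $R$ consist of the four words $0^{e-2}b_1b_2$. Identify it with $\mathbb F_2^2$, and take $s_0=(0,0)$ and $s_1=(1,1)$. Let $\Gamma$ consist of the twelve affine bijections
\[
(b_1,b_2)\mapsto(b_1+\lambda b_2,\ b_2+\lambda'b_1)+\mu,\qquad\lambda\lambda'=0,\quad\mu\in\mathbb F_2^2.
\]
We have $\gamma(s_0)=\mu$ and $\gamma(s_1)=\mu+(1+\lambda,1+\lambda')$. The last vector ranges over all three nonzero vectors, so $\Gamma$ is flexible.

These maps preserve the first $e-2$ digits, so only $r=e-1$ needs checking. Under either (a) or (b), the words $\xi$ and $\bar\xi$ agree in their first $e-2$ digits. If these digits are not all zero, then $\gamma$ fixes both slots and $\xi=\bar\xi$ follows. Otherwise both slots are real. In (a) they agree in $b_2$ and in $b_1+\lambda b_2$. In (b) they agree in $b_1$ and in $b_2+\lambda'b_1$. Either way they are equal.
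\end{proof}

We now define the permutation. Let $G$ be a graph on $2^\ell$ vertices, and suppose that
\begin{equation}\label{eq:h}
h:=n-e-2d\ \ge\ 2\ell+2.
\end{equation}
Fix $R$ and $\Gamma$ from Lemma~\ref{lem:safe}, and the plan of Lemma~\ref{lem:embed}. Split sources and destinations into blocks,
\[
x=\xi\,u\,v\,t,\qquad y=t'\,v'\,u'\,\xi',
\]
where $\xi,\xi'\in\Sigma^e$, $\ u,u',t,t'\in\Sigma^d$ and $v,v'\in\Sigma^h$. Call a packet \emph{active} if $u\in C$, and \emph{idle} otherwise. Define $y=\pi_G(x)$ as follows.
\begin{itemize}
\item For an active packet, $t'=t$. The plan carries the packet in slot $(u,\xi)$ of line $v$ to some slot $(u',\xi')$ of some line $v'$, and this defines the other three blocks.
\item For an idle packet, $t'=t+u$ (digitwise modulo $k$), and $v'=v$, $u'=u$, $\xi'=\xi$.
\end{itemize}
The active packets are mapped bijectively to the destinations with $u'\in C$, and the idle packets to the others. So $\pi_G$ is a permutation. Each value of $t$ carries its own copy of the plan.

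The word of a packet is $\xi\,u\,v\,t\,z\,t'\,v'\,u'\,\xi'$. Its windows, in order, are
\begin{align*}
\text{(W1)}\quad&\xi_{>r}\ u\ v\ t\ z_{\le r}&&0\le r\le e,\\
\text{(W2)}\quad&u_{>r}\ v\ t\ z\ t'_{\le r}&&0\le r\le d,\\
\text{(W3)}\quad&v_{>j}\ t\ z\ t'\ v'_{\le j}&&0\le j\le h,\\
\text{(W4)}\quad&t_{>r}\ z\ t'\ v'\ u'_{\le r}&&0\le r\le d,\\
\text{(W5)}\quad&z_{>r}\ t'\ v'\ u'\ \xi'_{\le r}&&0\le r\le e.
\end{align*}

\begin{claim}\label{clm:types}
An active packet and an idle packet never have the same $i$th window, whichever paths they take.
\end{claim}

\begin{proof}
Windows (W1) and (W5) contain $u$ or $u'$, which determines whether the packet is active. For the other windows, let $\delta=t'-t$. Then $\delta=0$ for an active packet, while $\delta=u=u'\notin C$ for an idle one. Since $0\in C$, the value of $\delta$ determines the type, and (W3) reveals $\delta$.

Let $\bar u\notin C$ be the $u$-block of the idle packet. Window (W2) reveals $\delta_{\le r}$ and $u_{>r}$. A coincidence would mean that $\bar u$ is obtained from the active packet's $u\in C$ by zeroing its first $r$ digits. Window (W4) reveals $u'_{\le r}$ and $\delta_{>r}$. A coincidence would mean that $\bar u$ is obtained from the active packet's $u'\in C$ by zeroing its last $d-r$ digits. In both cases $\bar u\in C$, a contradiction.
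\end{proof}

\begin{lemma}\label{lem:reduction}
The permutation $\pi_G$ has a $c$-pass routing if and only if $G$ is $|R|$-colorable.
\end{lemma}

\begin{proof}
Suppose that a routing exists. Color each active packet with $t=0$ by its pair $(p,z)\in Q$. By~\eqref{eq:line}, the $|Q|$ such packets on a given line at time $j$ have windows (W3) that agree outside $z$. So their colors are distinct, and we have a rainbow coloring. By Lemma~\ref{lem:embed}, $G$ is $|R|$-colorable.

Conversely, suppose that $G$ is $|R|$-colorable. Take a consistent family $(\gamma_v)$ in $\Gamma$. Route an active packet by $(p,z)=\gamma_v(u,\xi)$. By Lemma~\ref{lem:converse}, this pair also equals $\gamma_{v'}(u',\xi')$. Route an idle packet in pass $0$ with $z=\xi$.

Consider two packets in the same pass with the same $i$th window. We show that they are the same packet. By Claim~\ref{clm:types} they have the same type.

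\emph{Both are idle.} Since $z=\xi=\xi'$ and $v=v'$, every window reveals $\xi$ and $v$. Windows (W1) and (W3) contain $(u,t)$ and $(t,t')$ respectively, and (W5) contains $(t',u')$. Window (W2) contains $t$ and $u_{>r}$, and it reveals $u_{\le r}=t'_{\le r}-t_{\le r}$. Window (W4) contains $t'$ and $u'_{\le r}=u_{\le r}$, and it reveals $u_{>r}=t'_{>r}-t_{>r}$. In every case $u$ and $t$ are determined, and hence so is the source.

\emph{Both are active.} Every window contains $t$ or $t'$, so the packets lie in the same copy of the plan. We go through the windows.
\begin{itemize}
\item In (W1), they start on the same line $v$ with the same $u$, and they satisfy condition (a) of Definition~\ref{def:safe}. As $\gamma_v$ is safe, they start in the same slot.
\item In (W2), (W3) and (W4), the window contains all of $z$, so they have the same color. They are also on the same line at time $0$, $j$ and $h$ respectively. By Lemma~\ref{lem:converse}, they then occupy the same slot.
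\item In (W5), they end on the same line $v'$ with the same $u'$, and their final slots satisfy condition (b). As $\gamma_{v'}$ is safe, they end in the same slot.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Graph $3$-colorability is NP-complete~\cite{GJS76}. So is $4$-colorability, by adding a universal vertex. Given an instance of $|R|$-colorability with $m$ vertices, add isolated vertices to get $2^\ell<2m$ of them. Take $n=e+2d+2\ell+2$. Then $N=k^n=m^{O(1)}$, and the table of $\pi_G$ can be written down in polynomial time. Now apply Lemma~\ref{lem:reduction}.
\end{proof}

\section{Connections to rearrangeability}

A network is \emph{rearrangeable} if every permutation is admissible. Nothing in Section~\ref{sec:main} requires $e$ to be a constant. However large $Q$ is, the bulk swaps confine the vertices of $G$ to three or four colors. The only requirement is~\eqref{eq:h}, and this lets us approach the depth in the shuffle-exchange conjecture.

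ETH is the statement that $3$-SAT on $m$ variables cannot be solved in time $2^{o(m)}$. We use the following consequence.

\begin{theorem}[\cite{IPZ01}]\label{thm:eth}
Under ETH, $3$-colorability of graphs with $m$ vertices cannot be decided in time $2^{o(m)}$.
\end{theorem}

\noindent Adding a universal vertex gives the same statement for $4$-colorability.

\begin{proof}[\bf Proof of Theorem~\ref{thm:deep}]
The problem is in NP because $e\le n$. By Lemma~\ref{lem:safe}, $|R|$ depends only on $k$ and $c$. Given a large graph, pad it to $m=2^\ell$ vertices. Let $n$ be the least integer with $n-e(n)\ge2\ell+2+2d$. Then~\eqref{eq:h} holds, and $\pi_G$ can be constructed in time $2^{O(n)}$.

Under the first hypothesis, $n=O(\ell/\varepsilon)$. So $2^{O(n)}=m^{O(1)}$, and Lemma~\ref{lem:reduction} is a polynomial time reduction.

Under the second hypothesis, note that $n\ge2\ell$ tends to infinity with $m$. The minimality of $n$ gives
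\[
2\log_2(n-1)+\omega(1)\ \le\ (n-1)-e(n-1)\ <\ 2\ell+2+2d.
\]
Hence $n=o(2^\ell)=o(m)$. An algorithm for $\Route(k,e,c)$ that is polynomial in $N=k^n$ would decide $|R|$-colorability in time $2^{o(m)}$. This contradicts Theorem~\ref{thm:eth}.
\end{proof}

The simplest certificate that a permutation cannot be routed is an overloaded set of wires. Our hard instances have no such certificate, because they can all be routed fractionally.

\begin{claim}\label{clm:frac}
For every $G$, split each packet of $\pi_G$ equally among its $ck^e$ choices. Then, in each pass and after each stage, every wire carries at most one unit.
\end{claim}

\begin{proof}
A given wire of type (W1) is available to $k^r$ packets, each of which sends $1/(ck^r)$ units through it in a given pass. For type (W5), the same holds with $e-r$ in place of $r$.

A wire of the other three types fixes $z$, so each packet sends at most $1/|Q|$ units through it in a given pass. By Claim~\ref{clm:types}, its packets all have one type. If they are active, they lie on one line of one copy of the plan at a fixed time, so there are at most $|Q|$ of them. If they are idle, they share $u$, $v$ and $t$, so there are at most $k^e\le|Q|$ of them.
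\end{proof}

So the hardness comes entirely from rounding a feasible flow. This is where the method stops short of Conjecture~\ref{conj}. With $2n-1$ binary stages, only two windows contain all of $z$, and each splits the packets into just two saturated groups. That leaves no room for a crossbar. A reduction at that depth would have to use the windows that contain only part of $z$.

\end{document}
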